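\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\BV}{\mathcal{BV}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf{1}}
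\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Periodic weights at every irrational frequency]{Random multiplicative functions with periodic weights: the limit law at every irrational frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Steinhaus random multiplicative function, $g$ a $1$-periodic function of bounded variation, and $\theta$ any irrational number. We find the limiting distribution of $\sum_{n\le N}f(n)g(\theta n)$. After division by an explicit factor, which can be much smaller than the standard deviation, these sums converge to a complex Gaussian with an explicit random variance. We deduce a necessary and sufficient condition on the pair $(g,\theta)$ for the central limit theorem. In particular, the optimal Diophantine hypothesis in a recent theorem of Schlitt is $\log\log(1/\|q\theta\|)=o((\log q)^2)$.
\end{abstract}
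\maketitle

\section{Introduction}

A Steinhaus random multiplicative function is a completely multiplicative function $f$ whose values at the primes are independent and uniformly distributed on the unit circle. The variables $f(n)$ are orthonormal but far from independent, and Harper \cite{harper20} showed that
\begin{equation}\label{eq:harper}
\E\Big|\sum_{n\le N}f(n)\Big|\asymp\frac{\sqrt N}{(\log\log N)^{1/4}}.
\end{equation}
The limit law at this scale, found by Gorodetsky and Wong \cite{GW}, is a heavy-tailed mixture of Gaussians.

An additive twist changes the picture. Soundararajan and Xu \cite{SX} proved that $N^{-1/2}\sum_{n\le N}f(n)e(\theta n)$ is asymptotically Gaussian if $\|q\theta\|\gg\exp(-q^{1/50})$. Wang \cite{wang} treated polynomial phases under a more restrictive hypothesis of the same shape. Schlitt \cite{schlitt} considered weights in the class $\BV$ of $1$-periodic complex functions of bounded variation. For $g\in\BV$, write
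\[
M_g(N):=\sum_{n\le N}f(n)g(\theta n),\qquad S_g(N):=\frac{M_g(N)}{(\E|M_g(N)|^2)^{1/2}},
\]
and for positive integers $a,b$ put
\[
C_g(a,b):=\int_0^1g(at)\overline{g(bt)}\,dt-|\hat g(0)|^2.
\]

\begin{thm}[{Schlitt, \cite[Theorem 1.3]{schlitt}}]\label{thm:schlitt}
Suppose that $\|q\theta\|\gg\exp(-q^{1/127})$ for $q\ge1$. Let $g\in\BV$ be non-constant and everywhere equal to the mean of its one-sided limits. Then $S_g(N)$ converges in distribution to $\CN(0,1-|\hat g(0)|^2/\|g\|_2^2)$ if and only if
\begin{equation}\label{eq:orth}
C_g(a,b)=0\quad\text{for all coprime }a\ne b.
\end{equation}
\end{thm}

This leaves two questions. Do the sums have a limit law when \eqref{eq:orth} fails? And what happens for the remaining irrational $\theta$? We answer both.

The answer involves one quantity attached to $\theta$ and one attached to $g$. With $\erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-t^2}dt$, let
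\begin{equation}\label{eq:kappa}
R=R(\theta,N):=\min_{q\ge1}\big(q+N\|q\theta\|\big),\qquad
\kappa=\kappa(\theta,N):=\erf\Big(\frac{\log R}{2\sqrt{\log\log N}}\Big).
\end{equation}
Note that $\kappa\asymp\min\{1,\log R/\sqrt{\log\log N}\}$, and that $R\to\infty$ for every fixed irrational $\theta$. Next define the random variable
\begin{equation}\label{eq:V}
V_g:=\sum_{\substack{a,b\ge1\\(a,b)=1}}\frac{C_g(a,b)}{\max(a,b)}f(a)\overline{f(b)}.
\end{equation}
For non-constant $g\in\BV$ it lies between two positive constants (Lemma \ref{lem:V}). Our main result is the following.

\begin{thm}\label{thm:A}
Let $g\in\BV$. Let $\theta$ be any irrational number or, more generally, let $\theta=\theta_N$ be real numbers with $R(\theta_N,N)\to\infty$. Then
\[
\frac{1}{\sqrt{\kappa N}}\sum_{n\le N}f(n)g(\theta n)\xrightarrow[(N\to\infty)]{d}\sqrt{V_g}\,Z,
\]
where $Z\sim\CN(0,1)$ is independent of $f$. The convergence is stable. Moreover, for each $\alpha\in(0,2)$,
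\[
\E|M_g(N)|^\alpha=\big(\Gamma(1+\alpha/2)\,\E[V_g^{\alpha/2}]+o(1)\big)(\kappa N)^{\alpha/2}.
\]
\end{thm}

\begin{rem}
For $g(t)=e(t)+e(2t)$ one has $V_g=2+\Re f(2)$. In general, \eqref{eq:orth} says exactly that $V_g$ is deterministic, and the quantity $\Delta(g)$ in the fourth moment calculation of \cite{schlitt} is the variance of $V_g$.
\end{rem}

Our second theorem gives the optimal form of Theorem \ref{thm:schlitt}.

\begin{thm}\label{thm:B}
Let $\theta$ be irrational and let $g\in\BV$ be non-constant.
\begin{enumerate}
\item There are numbers $c_N>0$ such that $M_g(N)/c_N$ converges in distribution to $\CN(0,1)$ if and only if \eqref{eq:orth} holds.
\item The sequence $S_g(N)$ converges in distribution if and only if
\begin{equation}\label{eq:dioph}
\log\log\frac1{\|q\theta\|}=o\big((\log q)^2\big)\qquad(q\to\infty).
\end{equation}
In that case the limit is $\sqrt{V_g}\,Z/\|g\|_2$.
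\end{enumerate}
In particular, $S_g(N)$ has a Gaussian limit if and only if both \eqref{eq:orth} and \eqref{eq:dioph} hold.
\end{thm}

Condition \eqref{eq:dioph} allows $\|q\theta\|$ to be as small as $\exp(-q^A)$ for any fixed $A$. Condition \eqref{eq:orth}, on the other hand, is quite rigid.

\begin{cor}\label{cor:jump}
If $\theta$ is irrational and $g\in\BV$ has a jump, then no normalization of $M_g(N)$ converges in distribution to $\CN(0,1)$. This applies to the sum of $f$ over $\{n\le N:\theta n\in I \bmod 1\}$, for any arc $I$ with $0<|I|<1$.
\end{cor}

\begin{rem}
Bounded variation cannot be replaced by continuity in Theorem \ref{thm:A}; see Proposition \ref{prop:reg}. We do not treat bounded $R$, where the case $\theta=0$ already leads to the different law of \cite{GW}, nor the sums over rough numbers also studied in \cite{schlitt}.
\end{rem}

The closest precedent for the factor $\kappa$ is the theorem of Harper, Soundararajan and Xu \cite{HSX} on unweighted sums over short intervals $[x,x+y]$. There the limit is Gaussian, and the same factor appears with $x/y$ in place of $R$. The location of that transition had been found by Caich \cite{caich}.

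We now describe the proof. Following Harper \cite{harper13}, we reveal $f$ one prime at a time and apply a martingale central limit theorem. We first discard the integers whose largest prime factor is small, or is close to the second largest. This truncation comes from Gorodetsky and Wong \cite{GW} and goes back to Najnudel, Paquette and Simm \cite{NPS}. We must then show that the conditional variance is close to $\kappa V_gN$. For $R>(\log N)^{50}$ this is a mean square calculation, related to the fourth moment calculations in \cite{SX,schlitt}.

For smaller $R$ the mean square can be dominated by rare events. Here we write the variance as an integral of a random Euler product over pairs $(\chi,t)$, and split the product near $\exp(R^\eta)$ for a small $\eta$. The small primes determine a measure of mass about $V_g$, spread over about $R$ unit intervals. The large primes multiply this mass by $\kappa$. This last step, Proposition \ref{prop:LLN}, uses Harper's barrier method \cite{harper20} and the idea from \cite{HSX} of comparing a high barrier with a low one. We need it for characters to a growing modulus and for an arbitrary diffuse measure. We prove concentration one block of primes at a time, which avoids two-point barrier estimates.

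\subsection*{Notation}
We write $e(x)=e^{2\pi ix}$, $\CL=\log N$ and $\lambda=\log\log N$. The distance from $x$ to $\Z$ is $\|x\|$. The largest and smallest prime factors of $n$ are $P^+(n)$ and $P^-(n)$, with $P^+(1)=1$, and $\Psi(x,y)=\#\{n\le x:P^+(n)\le y\}$. The divisor function is $\tau(n)$. A function is \emph{non-constant} if it is not almost everywhere constant. For a random variable $X$ we put $\|X\|_\alpha=(\E|X|^\alpha)^{1/\alpha}$. We let $\CF_y$ be the $\sigma$-algebra generated by $(f(p))_{p\le y}$, and $M_g(\CA)=\sum_{n\in\CA,\,n\le N}f(n)g(\theta n)$. Convergence $X_N\to X$ is \emph{stable} if
\[
\E\big[Ye^{i\Re(\bar\zeta X_N)}\big]\to\E\big[Ye^{i\Re(\bar\zeta X)}\big]
\]
for all $\zeta\in\mathbb C$ and all bounded $Y$ measurable with respect to $f$.

\section{Useful Lemmas}

\subsection{The Random Variance}
For $g\in\BV$ put $Q_L(t)=\sum_{0<|\ell|\le L}\hat g(\ell)e(\ell t)$. We often use the fact that the variables $f(a)\overline{f(b)}$ with $(a,b)=1$ are orthonormal.

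\begin{lem}\label{lem:V}
Let $g\in\BV$. The series \eqref{eq:V} converges absolutely, $V_g$ is bounded, and $V_{Q_L}\to V_g$ uniformly in $f$. We have $V_g\ge|\hat g(\ell)|^2/(2|\ell|)$ for every $\ell\ne0$, and
\[
\E V_g=\|g\|_2^2-|\hat g(0)|^2,\qquad \Var V_g=\sum_{\substack{(a,b)=1\\a\ne b}}\frac{|C_g(a,b)|^2}{\max(a,b)^2}.
\]
\end{lem}

\begin{proof}
For coprime $a,b$, Parseval's identity gives
\begin{equation}\label{eq:C}
C_g(a,b)=\sum_{\substack{\ell,\ell'\ne0\\ \ell a=\ell'b}}\hat g(\ell)\overline{\hat g(\ell')}=\sum_{r\ne0}\hat g(rb)\overline{\hat g(ra)}.
\end{equation}
Since $\hat g(\ell)\ll1/|\ell|$ and $\sum_{r,a,b}(r^2ab\max(a,b))^{-1}<\infty$, the convergence assertions follow. Orthonormality gives the mean and variance.

For the lower bound we may therefore assume that $g$ is a trigonometric polynomial. Put $d_\ell^\pm=\hat g(\pm\ell)\overline{f(\ell)}$ and $\phi_j^\pm(n)=\sum_{\ell\ge j}d^\pm_\ell\one_{\ell\mid n}$. By \eqref{eq:C},
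\[
V_g=\sum_\pm\sum_{\ell,\ell'\ge1}d_\ell^\pm\overline{d_{\ell'}^\pm}\,\frac{\min(\ell,\ell')}{\operatorname{lcm}(\ell,\ell')}=\sum_\pm\sum_{j\ge1}\|\phi_j^\pm\|_*^2,
\]
where $\|\cdot\|_*^2$ is the mean square over a period. The bound follows from $\|\phi_j^\pm-\phi_{j+1}^\pm\|_*^2=|\hat g(\pm j)|^2/j$.
\end{proof}

\subsection{A Partition of the Integers}
Fix an integer $u\ge2$ and put $y_j=N^{j/u^3}$. For $u^2\le j<u^3$ define
\[
I_j=(y_j,y_{j+1}],\qquad \CG_j=\{pm:\ p\in I_j,\ P^+(m)\le y_j\}.
\]
The sets $\CG_j$ are disjoint. The other integers up to $N$ form a set $\CB=\CB_1\sqcup\CB_2$. Here $\CB_1$ consists of those with $P^+(n)\le N^{1/u}$, and $\CB_2$ of those whose two largest prime factors, counted with multiplicity, lie in the same $I_j$.

\begin{lem}\label{lem:count}
There are constants $d_j=d_j(u)$ such that, for each fixed $c\in(0,1]$,
\[
\#(\CG_j\cap[1,cN])=(cd_j+o(1))N,\qquad \int_{I_j}\Psi(N/x,y_j)\frac{dx}{\log x}=(d_j+o(1))N.
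\]
Also $\#\CB\ll N/u^2$ for large $N$, so that $\sum_jd_j=1+O(u^{-2})$.
\end{lem}

\begin{proof}
For $x\ge1$ and $y\ge2$ we have the standard estimates \cite[Chapter III.5]{ten}
\begin{equation}\label{eq:smooth}
\Psi(x,y)=x\rho\Big(\frac{\log x}{\log y}\Big)+O\Big(\frac x{\log y}+1\Big),\qquad \Psi(x,y)\ll x\exp\Big(-\frac{\log x}{2\log y}\Big),
\end{equation}
where $\rho$ is Dickman's function. With the prime number theorem, the first gives both asymptotics, where $d_j=\int_{j/u^3}^{(j+1)/u^3}\rho((1-v)u^3/j)\,dv/v$. The second gives $\#\CB_1\ll Ne^{-u/2}$. Finally,
\[
\#\CB_2\le N\sum_j\Big(\sum_{p\in I_j}\frac1p\Big)^2\ll N\sum_{j\ge u^2}j^{-2}.\qedhere
\]
\end{proof}

\subsection{Exponential Sums}
We use Vinogradov's estimate \cite[Chapter 25]{dav}: if $(a,q)=1$ and $|\gamma-a/q|\le q^{-2}$, then
\begin{equation}\label{eq:vino}
\sum_{p\le X}e(\gamma p)\ll\big(Xq^{-1/2}+X^{4/5}+(Xq)^{1/2}\big)(\log X)^4.
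\end{equation}

\begin{lem}\label{lem:exp}
Fix $c>0$ and $C\ge1$. If $R>\CL^{50}$ and $N^c\le P\le N$, then
\[
\sum_{m\le CN/P}\tau(m)\max_{X\le P}\Big|\sum_{p\le X}e(\theta mp)\Big|\ll_{c,C}\frac N{\CL^3}.
\]
\end{lem}

\begin{proof}
Put $Y=CN/P$. Call $m\le Y$ exceptional if $\|qm\theta\|\le\CL^{20}/P$ for some $1\le q\le\CL^{20}$. For any other $m$, Dirichlet's theorem lets us apply \eqref{eq:vino} to $\theta m$ with $\CL^{20}<q\le P/\CL^{20}$. These $m$ contribute $O(Y\CL\cdot P\CL^{-6})$.

The lattice $\{(j,N(j\theta-i)):i,j\in\Z\}$ has covolume $N$, and its nonzero vectors have length $\gg R$. The number of its nonzero points in a disc of radius $D$ about the origin is $\ll D/R+D^2/N$. (The first term covers the case where they lie on a line through the origin, and the second covers the other case.) An exceptional $m$ gives such a point with $j=qm$ and $D=2Y\CL^{20}$, and each point arises from at most $\CL^{20}$ values of $m$. So the number of exceptional $m$ is
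\[
\ll Y\CL^{40}/R+Y\CL^{60}/P\ll Y\CL^{-10}.
\]
By Cauchy--Schwarz they contribute $\ll P(Y\CL^3)^{1/2}(Y\CL^{-10})^{1/2}\ll N/\CL^3$.
\end{proof}

\section{Probabilistic Foundations}

\subsection{Random Walks Below a Barrier}
We need a ballot theorem that is uniform in the height of the barrier. The proof follows the method of Denisov, Sakhanenko and Wachtel \cite{DSW}.

\begin{lem}\label{lem:ballot}
Fix $C\ge1$. Let $X_1,\dots,X_K$ be independent real random variables with partial sums $W_k$, and suppose that
\[
\E e^{|X_k|}\le C,\qquad|\E W_k|\le C,\qquad|\Var W_k-2k|\le C\qquad(k\le K).
\]
For $A\ge1$ let $P_\pm(A)=\P(W_k\le A\pm k^{1/4}\text{ for all }k\le K)$. Then $P_\pm(A)\ll_C A/\sqrt K$. Moreover, $P_\pm(A)\sim\erf(A/(2\sqrt K))$ uniformly as $\min(A,K)\to\infty$.
\end{lem}

\begin{proof}
Center the variables $X_k$. The barrier becomes a sequence $b_k=A+O(k^{1/4})$ with $b_0=A$ and bounded increments. Put $D_k=b_k-W_k$, let $\nu$ be the first $k$ with $D_k<0$, and let $e_m=\E(\nu\wedge m)^{1/4}$ for $1\le m\le K$. If $\nu\le m$, then
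\[
|D_\nu|\le|X_\nu|+O(1)\le O(\nu^{1/4})+\sum_k|X_k|\one_{|X_k|>k^{1/4}},
\]
and the last sum has bounded mean. Optional stopping therefore gives
\[
\E[D_m\one_{\nu>m}]=A+O(e_m).
\]
Both $\max(D_m,0)$ and $\one_{\nu>m}$ are non-increasing in each $X_k$, so they are positively correlated by Harris's inequality. By the central limit theorem, $\E\max(D_m,0)\gg\sqrt m$ for large $m$. Hence $\P(\nu>m)\ll(A+e_m)/\sqrt m$, a bound which is trivial for small $m$. For any integer $J\ge1$ it follows that
\[
e_m\le J^{1/4}+\sum_{J\le k<m}k^{-3/4}\P(\nu>k)\le J^{1/4}+O\big(J^{-1/4}(A+e_m)\big).
\]
Taking $J$ to be a large multiple of $\lceil A^2\rceil$ gives $e_m\ll\sqrt A$. Thus
\begin{equation}\label{eq:ballot}
\P(\nu>m)\ll A/\sqrt m,\qquad \E[D_m\one_{\nu>m}]=A+O(\sqrt A).
\end{equation}

For the asymptotic we may assume that $A/\sqrt K$ has a limit in $[0,\infty]$. If the limit is nonzero, the claim follows from the invariance principle and the reflection principle. Otherwise fix $\delta\in(0,1/2)$ and let $m=\lfloor\delta K\rfloor$. By optional stopping and \eqref{eq:ballot},
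\[
\E[D_m^2\one_{\nu>m}]\ll b_m^2\,\P(\nu>m)+\E(\nu\wedge m)\ll A\sqrt m.
\]
Given the first $m$ steps, with $\nu>m$, the invariance principle shows that $\nu>K$ with probability $\erf(D_m/(2\sqrt{K-m}))+o(1)$, uniformly in $D_m$. Since $\erf(x)=2x/\sqrt\pi+O(x^2)$, we obtain
\[
\P(\nu>K)=\frac{A+O(\sqrt A)}{\sqrt{\pi(K-m)}}+O\Big(\frac{A\sqrt m}K\Big)+o\Big(\frac A{\sqrt m}\Big)=\big(1+O(\sqrt\delta)+o(1)\big)\frac A{\sqrt{\pi K}}.
\]
Now let $\delta\to0$.
\end{proof}

\subsection{Twisted Euler Products}\label{sec:euler}
Fix $C\ge1$; implied constants in this subsection may depend on it. Let $q,K\ge1$ be integers and let $z\ge q$ be large. Put $z_k=z^{e^k}$, and let $|\sigma|\le C/\log z_K$. Let $\Omega$ be the set of pairs $\omega=(\chi,t)$, where $\chi$ is a character modulo $q$ and $t\in\R$. Densities on $\Omega$ refer to counting measure times Lebesgue measure, denoted $d\omega$. With $\omega(p)=\chi(p)p^{-it}$ and $r_p=p^{-1/2-\sigma}$, define for $0\le k\le K$
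\[
\CE_k(\omega)=\prod_{z<p\le z_k}\frac{1-r_p^2}{|1-r_pf(p)\omega(p)|^2},\qquad W_k(\omega)=\log\CE_k(\omega)-k.
\]
Put $\xi_k=\log(\CE_k/\CE_{k-1})$. Each factor of $\CE_k(\omega)$ has mean $1$, and its law does not depend on $\omega$. Writing $U=f(p)\omega(p)$, the logarithm of this factor is
\begin{equation}\label{eq:log}
2r_p\Re U+r_p^2(\Re U^2-1)+O(r_p^3).
\end{equation}
We have $r_p\asymp p^{-1/2}$, and Mertens' estimates give $\sum_{z<p\le z_k}r_p^2=k+O(1)$. In particular $\E e^{c|\xi_k|}\ll_c1$ for all $c>0$.

Under the tilted probability $\widetilde\P=\CE_K(\omega)\,\P$ the $f(p)$ remain independent. The variable \eqref{eq:log} then has mean $r_p^2+O(r_p^3)$ and variance $2r_p^2+O(r_p^3)$. So Lemma \ref{lem:ballot} applies to the walk $W_k(\omega)$ under $\widetilde\P$, and also to this walk restarted at any time. The next two lemmas are variants of arguments in \cite{harper20}.

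\begin{lem}\label{lem:barrier}
Let $v\in\R$ and $A\ge1$. The probability that $W_k(\chi,t)>A+k^{1/4}$ for some $\chi$, some $t\in[v,v+1]$ and some $k\le K$ is $\ll qe^{-A}\log z$.
\end{lem}

\begin{proof}
Write $\CE_k(\chi,t)=|F(t)|^2$, where $F$ is the normalized Euler product. By orthogonality, $\E|F'(t)|^2$ is the second moment of $\sum_{z<p\le z_k}n_p\log p$, where the $n_p$ are independent and $\P(n_p\ge j)=r_p^{2j}$ for $j\ge0$. This is $\ll(\log z_k)^2$. Hence
\[
\E\sup_{[v,v+1]}|F|^2\le\E\int_v^{v+1}(|F|^2+2|FF'|)\,dt\ll e^k\log z.
\]
Apply Markov's inequality at height $\exp(A+k+k^{1/4})$, and sum over $k$ and $\chi$.
\end{proof}

\begin{lem}\label{lem:low}
For any deterministic measure $\mu$ on $\Omega$ and any $\alpha\in(0,2)$,
\[
\Big\|\int\CE_K\,d\mu\Big\|_{\alpha/2}\ll_\alpha\frac1{\sqrt K}\int\log\big(q(2+|t|)\log z\big)\,d\mu.
\]
\end{lem}

\begin{proof}
Denote the right side by $B$, and put $A_v=2\log(q(2+|v|)\log z)$ for $v\in\Z$. Let $j^*$ be the least integer $j\ge0$ such that $W_k(\chi,t)\le A_{\lfloor t\rfloor}+j+k^{1/4}$ for all $\chi,t,k$. Lemma \ref{lem:barrier} gives $\P(j^*\ge j)\ll e^{-j}$. Lemma \ref{lem:ballot}, applied under $\widetilde\P$, gives $\E[\one_{j^*=j}\int\CE_K\,d\mu]\ll(1+j)B$. By H\"older's inequality,
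\[
\E\Big(\int\CE_K\,d\mu\Big)^{\alpha/2}\ll\sum_{j\ge0}\big((1+j)B\big)^{\alpha/2}e^{-j(1-\alpha/2)}\ll_\alpha B^{\alpha/2}.\qedhere
\]
\end{proof}

The following law of large numbers is the source of the factor $\kappa$.

\begin{prop}\label{prop:LLN}
Fix $\eta\in(0,1/10)$. Let $R,K\to\infty$, with $q\le R$ and $R^\eta\le\log z\le eR^\eta$. Put $\kappa'=\erf(\log R/(2\sqrt K))$. Let $\mu$ be a deterministic measure on $\Omega$, supported where $|t|\le R^{1+\eta}/q$, with mass at most $C$ and density at most $R^{-1+4\eta}$. Then, uniformly in $\mu$,
\[
\P\Big(\Big|\int\CE_K\,d\mu-\kappa'\mu(\Omega)\Big|>\sqrt\eta\,\kappa'\Big)\ll\sqrt\eta+o(1),
\]
with an implied constant independent of $\eta$.
\end{prop}

\begin{proof}
Let $A^+=(1+3\eta)\log R$ and $A^-=(1-5\eta)\log R$. Let $G_k^\pm(\omega)$ be the event that $W_i(\omega)\le A^\pm\pm i^{1/4}$ for $0\le i\le k$, and put
\[
H^\pm=\int\CE_K(\omega)\one_{G_K^\pm(\omega)}\,d\mu(\omega).
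\]
Then $H^-\le H^+$. By Lemma \ref{lem:barrier}, $H^+=\int\CE_K\,d\mu$ with probability $1-O(R^{-\eta})$. By Lemma \ref{lem:ballot} and the concavity of $\erf$ on $[0,\infty)$,
\[
\E H^\pm=(1+O(\eta)+o(1))\kappa'\mu(\Omega).
\]
So it suffices to prove
\begin{equation}\label{eq:conc}
\E|H^--\E H^-|=o(\kappa'),
\end{equation}
since then $\E|H^+-\kappa'\mu(\Omega)|\ll(\eta+o(1))\kappa'$ and Markov's inequality applies. From now on we write $A=A^-$ and $G_k=G_k^-$, and implied constants may depend on $\eta$.

\smallskip
\textbf{Step 1: decorrelation within a block.}
Fix $1\le k\le K$ and put $\delta_k=R^{-\eta}\exp(-k^{1/4}/2)$. Call $\omega=(\chi,t)$ and $\omega'=(\chi',t')$ in the support of $\mu$ \emph{close} if $\chi=\chi'$ and $|t-t'|\le\exp(k^{1/4}/2-k)$. Both $q$ and $|t-t'|$ are bounded by a fixed power of $\log z$. So the Siegel--Walfisz theorem and partial summation give
\[
\sum_{z_{k-1}<p\le z_k}r_p^2\,\omega(p)\overline{\omega'(p)}=\one_{\chi=\chi'}\int_{\log z_{k-1}}^{\log z_k}e^{-(2\sigma+i(t-t'))v}\frac{dv}v+O\Big(\frac1{\log z_k}\Big).
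\]
The integral is $\ll(|t-t'|\log z_k)^{-1}$. Thus the sum is $O(\delta_k)$ when $\omega,\omega'$ are not close.

For such a pair, \eqref{eq:log} shows that $\xi_k(\omega)$ and $\xi_k(\omega')$ have variances $\asymp1$ and covariance $O(\delta_k)$. The third absolute moments of their summands add up to $O(z_{k-1}^{-1/2})=O(\delta_k)$. We use the Berry--Esseen theorem in the plane \cite{bentkus}: for a sum of independent centered vectors with identity covariance, the probability of any convex set differs from its Gaussian value by at most a constant times the sum of the third absolute moments. It follows that
\[
c(v,v'):=\Cov\big(\one_{\xi_k(\omega)>v},\one_{\xi_k(\omega')>v'}\big)\ll\delta_k.
\]
For every pair, the exponential moments of $\xi_k$ give $c(v,v')\ll\min(e^{-8|v|},e^{-8|v'|})$. Hence in all cases
\begin{equation}\label{eq:cov}
c(v,v')\ll\big(\delta_k^{1/2}+\one_{\omega,\omega'\text{ close}}\big)e^{-2|v|-2|v'|}.
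\end{equation}

\smallskip
\textbf{Step 2: the martingale increments.}
Put $H_k=\E[H^-\mid\CF_{z_k}]$ and
\[
h_k(s)=\widetilde\P\big(s+W_i-W_k\le A-i^{1/4}\text{ for }k\le i\le K\big).
\]
This function is non-increasing, and $h_k(s)\ll(A+k+|s|)/\sqrt K$. The bound follows from Lemma \ref{lem:ballot} if $k\le K/2$, and it is trivial otherwise. We have
\[
H_k=\int\one_{G_{k-1}(\omega)}\CE_{k-1}(\omega)\,\Phi_\omega(\xi_k(\omega))\,d\mu(\omega),\qquad \Phi_\omega(v)=e^vh_k(W_{k-1}(\omega)+v-1).
\]
Bounding the variation of $\Phi_\omega$ on each unit interval by monotonicity, we find
\[
\int e^{-2|v|}\,|d\Phi_\omega(v)|\ll\frac{A+k+|W_{k-1}(\omega)|}{\sqrt K}.
\]
Condition on $\CF_{z_{k-1}}$, which fixes the functions $\Phi_\omega$. By Hoeffding's identity, the covariance of $\Phi_\omega(\xi_k(\omega))$ and $\Phi_{\omega'}(\xi_k(\omega'))$ is $\iint c(v,v')\,d\Phi_\omega(v)\,d\Phi_{\omega'}(v')$. So \eqref{eq:cov} yields
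\begin{equation}\label{eq:condvar}
\Var(H_k\mid\CF_{z_{k-1}})\ll\iint Y(\omega)Y(\omega')\big(\delta_k^{1/2}+\one_{\omega,\omega'\text{ close}}\big)\,d\mu(\omega)\,d\mu(\omega'),
\end{equation}
where $Y=\one_{G_{k-1}}\CE_{k-1}\,(A+k+|W_{k-1}|)/\sqrt K$.

Let $\ell_k=(A+k)/\sqrt K$. Since $\widetilde\E|W_{k-1}|\ll k$, we have $\E\int Y\,d\mu\ll\ell_k$. The barrier gives the pointwise bound $Y\ll\exp(A+k-k^{1/4})\ell_k$. The points close to a given $\omega$ have $\mu$-measure $\ll R^{-1+4\eta}\exp(k^{1/4}/2-k)$, so the integral of $Y$ over them is $\ll\delta_k\ell_k$. Thus \eqref{eq:condvar} is $\ll\delta_k^{1/2}(\int Y\,d\mu+\ell_k)^2$. Taking square roots and then expectations gives $\E|H_k-H_{k-1}|\ll\delta_k^{1/4}\ell_k$. Summing over $k$,
\[
\E|H^--\E H^-|\ll R^{-\eta/4}\frac{\log R}{\sqrt K}.
\]
As $\kappa'\gg1/\sqrt K$, this proves \eqref{eq:conc}.
\end{proof}

\subsection{Martingale Difference Sequences}
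We use the following case of the stable martingale central limit theorem.

\begin{lem}[{Hall \& Heyde, \cite[Theorem 3.2 and Corollary 3.1]{HH}}]\label{lem:clt}
For each $N$, let $(X_{N,p})_{p\le N}$ be real martingale differences with respect to $(\CF_p)$. Suppose that $\sum_p\E X_{N,p}^4\to0$, and that $\sum_p\E[X_{N,p}^2\mid\CF_{p-1}]$ converges in probability to a finite random variable $V$. Then $\E[Y\exp(i\sum_pX_{N,p})]\to\E[Ye^{-V/2}]$ for every bounded $Y$ measurable with respect to $f$.
\end{lem}

\section{Reduction to Two Estimates}

In this section and the next two, $\theta=\theta_N$ satisfies $R\to\infty$, and $\alpha\in[1,2)$ is fixed. Note that $\kappa\sqrt\lambda\to\infty$. We deduce Theorem \ref{thm:A} from two propositions.

\begin{prop}\label{prop:upper}
For $g\in\BV$ and fixed $u\ge2$,
\[
\limsup_{N\to\infty}\frac{\|M_g(N)\|_\alpha}{\sqrt{\kappa N}}\ll_\alpha\|g\|_2,\qquad
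\limsup_{N\to\infty}\frac{\|M_g(\CB)\|_\alpha}{\sqrt{\kappa N}}\ll_{\alpha,g}u^{-1/2}.
\]
\end{prop}

\begin{prop}\label{prop:var}
Let $g$ be a trigonometric polynomial with $\hat g(0)=0$. Fix $u$ and $j$, and put
\[
U_j=\sum_{p\in I_j}\Big|\sum_{\substack{m\le N/p\\P^+(m)\le y_j}}f(m)g(\theta pm)\Big|^2.
\]
Then $U_j/(\kappa N)\to d_jV_g$ in probability.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:A}]
First let $g$ be as in Proposition \ref{prop:var}. For $p\in I_j$ put
\[
X_p=\frac{f(p)}{\sqrt{\kappa N}}\sum_{\substack{m\le N/p\\P^+(m)\le y_j}}f(m)g(\theta pm),
\]
and put $X_p=0$ for $p\le N^{1/u}$. Then $\sum_pX_p=(M_g(N)-M_g(\CB))/\sqrt{\kappa N}$. For $\zeta\in\mathbb C$, the variables $\Re(\bar\zeta X_p)$ are martingale differences. Their conditional variances add up to $|\zeta|^2\sum_jU_j/(2\kappa N)$. Counting solutions of $m_1m_2=m_3m_4$ gives
\[
\sum_p\E|X_p|^4\ll\frac1{(\kappa N)^2}\sum_{p>N^{1/u}}\Big(\sum_{m\le N/p}\tau(m)\Big)^2\ll\frac{\CL^2}{\kappa^2N^{1/u}}=o(1).
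\]
By Lemma \ref{lem:clt} and Proposition \ref{prop:var}, $\sum_pX_p$ converges stably to $(V_g\sum_jd_j)^{1/2}Z$. Let $u\to\infty$. Lemma \ref{lem:count} and the second bound in Proposition \ref{prop:upper} give the stable convergence of $M_g(N)/\sqrt{\kappa N}$ to $\sqrt{V_g}Z$.

For general $g\in\BV$, write $g=\hat g(0)+Q_L+g_L$. By \eqref{eq:harper}, the constant term contributes $o(\sqrt{\kappa N})$ in $L^1$. By Proposition \ref{prop:upper}, $g_L$ contributes $\ll(\|g_L\|_2+o(1))\sqrt{\kappa N}$, with an implied constant independent of $L$. Since $\|g_L\|_2\to0$ and $V_{Q_L}\to V_g$, stable convergence follows on letting $L\to\infty$.

Finally, Proposition \ref{prop:upper} bounds every moment of $M_g(N)/\sqrt{\kappa N}$ of order less than $2$. These moments therefore converge by uniform integrability, and $\E|Z|^\alpha=\Gamma(1+\alpha/2)$.
\end{proof}

To prove the propositions, we may treat separately the $N$ with $R>\CL^{50}$ (the minor arcs) and those with $R\le\CL^{50}$ (the major arcs).

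\section{Proof of the Estimates on the Minor Arcs}

Suppose that $R>\CL^{50}$, so that $\kappa\to1$.

\begin{proof}[Proof of Proposition \ref{prop:upper} on the minor arcs]
For $\CA\subseteq[1,N]$ we have $\|M_g(\CA)\|_\alpha^2\le\sum_{n\in\CA}|g(\theta n)|^2$. The second bound thus follows from Lemma \ref{lem:count}. For fixed $\ell\ge1$ we have $N\|\ell\theta\|\ge R-\ell\to\infty$. So $(\theta n)_{n\le N}$ equidistributes by Weyl's criterion, and the first bound follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:var} on the minor arcs]
Let $L$ be the degree of $g$. Expand the square in $U_j$, and write the two variables of summation as $da$ and $db$ with $(a,b)=1$. With
\begin{equation}\label{eq:hH}
H=\max(a,b),\qquad h=\ell a-\ell'b,
\end{equation}
and $k=pd$, we get
\[
U_j=\sum_{0<|\ell|,|\ell'|\le L}\hat g(\ell)\overline{\hat g(\ell')}\sum_{\substack{(a,b)=1\\P^+(ab)\le y_j}}f(a)\overline{f(b)}\sum_{\substack{k\in\CG_j\\k\le N/H}}e(\theta hk).
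\]
If $h=0$ then $a,b\le L$. By Lemma \ref{lem:count} and \eqref{eq:C}, these terms contribute $(d_jV_g+o(1))N$.

Given $\ell,\ell'$ and $H$, each value of $h$ arises from at most two pairs $(a,b)$. By orthonormality, the sum of the terms with $h\ne0$ has mean square
\[
\ll_g\sum_{H\le N}\frac NH\sum_{1\le h\le2LH}\Big|\sum_{\substack{k\in\CG_j\\k\le N/H}}e(\theta hk)\Big|.
\]
Write $k=pd$ again and split into $O(\CL)$ ranges $D\le d<2D$. A range is empty unless $P=N/(HD)\ge y_j$. Since $m=hd\le4LN/P$, Lemma \ref{lem:exp} shows that each range contributes $O(N/\CL^3)$ to the sum over $h$. The mean square is therefore $O(N^2/\CL)$.
\end{proof}

\section{Proof of the Estimates on the Major Arcs}

Suppose that $R\le\CL^{50}$. Let $q$ attain the minimum in \eqref{eq:kappa}, and write $\theta=a_0/q+\beta$ with $|q\beta|=\|q\theta\|$. Minimality gives $(a_0,q)=1$, and
\[
R=qT,\qquad T:=1+N|\beta|.
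\]
For $r\in\Z/q\Z$ and $x>0$ put $w(r,x)=g(a_0r/q+\beta x)\one_{x\le N}$. Then $w(n,n)=g(\theta n)\one_{n\le N}$, and each $w(r,\cdot)$ has total variation $O_g(T)$. Define
\[
B_y(r,x)=\sum_{P^+(m)\le y}f(m)w(mr,mx),\qquad b_y(x)=\frac1{\varphi(q)}\sum_{\substack{r\bmod q\\(r,q)=1}}|B_y(r,x)|^2,
\]
\[
J_y(\sigma)=\int_0^Nb_y(x)\Big(\frac xN\Big)^{2\sigma}dx,\qquad\Pi_y(\sigma)=\prod_{p\le y}(1-p^{-1-2\sigma})^{-1}.
\]
For large $y$ and $\sigma\ll1/\log y$ we have $\Pi_y(\sigma)\asymp\log y$.

\subsection{From Primes to Integrals}

\begin{lem}\label{lem:disc}
Let $g\in\BV$ and $y\ge\exp(\sqrt\CL)$. For any interval $I\subseteq[y,N]$ and any positive integer $k\le N$ coprime to $q$,
\[
\E\Big|\sum_{p\in I}|B_y(kp,kp)|^2-\int_Ib_y(kx)\frac{dx}{\log x}\Big|\ll_g\frac N{k\CL}.
\]
\end{lem}

\begin{proof}
Put $X=N/k$, $\delta=\CL^{-54}$ and $x_i=(1+\delta)^i$. Cut $I$ into $O(\CL/\delta)$ nonempty pieces $I\cap(x_i,x_{i+1}]$. Let $\nu$ be the Stieltjes measure of the increasing function which sends $x$ to the sum over $r$ of the variation of $w(r,\cdot)$ on $(0,x]$. It has mass $O(R)$ and is supported in $[0,N]$. For $x\in[x_i,x_{i+1}]$, orthogonality gives $\E|B_y(r,kx)|^2\ll X/x_i$ and
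\[
\E|B_y(r,kx)-B_y(r,kx_i)|^2\ll v_i:=\sum_{m\le N}\nu([mkx_i,mkx_{i+1}]).
\]
For each $m$, a point of $[0,N]$ lies in at most two of these intervals, and then $x_i\le X/m$. So $\sum_ix_iv_i\ll RX\CL$.

On the $i$th piece, replace the second argument of $B_y$ by $kx_i$, in both the sum and the integral. By Cauchy--Schwarz, the mean absolute error is
\[
\ll\sum_i\delta x_i(v_iX/x_i)^{1/2}\ll\delta X^{1/2}(\CL/\delta)^{1/2}(RX\CL)^{1/2}\ll X/\CL.
\]
By the Siegel--Walfisz theorem, the number of primes of the $i$th piece in a reduced class modulo $q$ is $\varphi(q)^{-1}\int dx/\log x+O(x_i\CL^{-200})$, the integral being over the piece. Multiplication by $k$ permutes the reduced classes, so the main terms agree. The errors contribute $\ll q(\CL/\delta)X\CL^{-200}\ll X/\CL$ in mean.
\end{proof}

\subsection{The Mean Square}

\begin{prop}\label{prop:J}
Fix $C\ge1$, and let $\exp(\sqrt\CL)\le y\le N$ and $|\sigma|\le C/\log y$.
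\begin{enumerate}
\item If $g\in\BV$, then $\|J_y(\sigma)\|_{\alpha/2}\ll_{\alpha,C}(\|g\|_2^2+o(1))\,\kappa N\log y$, uniformly in $y$ and $\sigma$.
\item If $g$ is a trigonometric polynomial with $\hat g(0)=0$, and if $\sigma\ge0$ and $\log y\gg\CL$, then $J_y(\sigma)/(\kappa N\Pi_y(\sigma))\to V_g$ in probability.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\eta\in(0,1/200]$, and put $K=\lfloor\log\log y-\eta\log R\rfloor$ and $z=y^{e^{-K}}$. For large $N$,
\[
K\asymp\lambda,\qquad R^\eta\le\log z\le eR^\eta,\qquad z>q,\qquad\sigma\log z=o(1).
\]
We use the notation of Section \ref{sec:euler}. For $\omega=(\chi,t)$ and $s=\frac12+\sigma+it$, put
\[
\widehat B_y(\omega)=\frac1{\varphi(q)}\sum_{r\bmod q}\overline{\chi(r)}\int_0^NB_y(r,x)x^{s-1}dx,\qquad \widetilde w(r,s)=\int_0^Nw(r,x)x^{s-1}dx.
\]
The primes above $z$ do not divide $q$, so $\widehat B_y=\widehat B_z\prod_{z<p\le y}(1-f(p)\chi(p)p^{-s})^{-1}$. By orthogonality of characters and Plancherel's theorem,
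\begin{equation}\label{eq:planch}
\frac{J_y(\sigma)}{N\Pi_y(\sigma)}=\int\CE_K\,d\mu,\qquad d\mu:=\frac{|\widehat B_z(\omega)|^2}{2\pi N^{1+2\sigma}\Pi_z(\sigma)}\,d\omega.
\end{equation}
The measure $\mu$ is $\CF_z$-measurable, hence independent of $\CE_K$.

\smallskip
\textbf{Step 1: the upper bound.}
Choose $m$ with $P^+(m)\le z$ with probability $m^{-1-2\sigma}/\Pi_z(\sigma)$, and choose a reduced residue $r$ uniformly. For $d\mid q$, the event $(m,q)=d$ has probability $d^{-1-2\sigma}\prod_{p\mid q/d}(1-p^{-1-2\sigma})$. Given this event, $mr$ is uniform among the $\varphi(q/d)$ possible classes. Hence
\begin{equation}\label{eq:unif}
\text{$mr$ takes each value modulo $q$ with probability }q^{-1}e^{O(|\sigma|\log q)}.
\end{equation}
In particular $mr$ is exactly uniform when $\sigma=0$. By orthogonality and \eqref{eq:unif},
\begin{equation}\label{eq:meanmu}
\E\sum_\chi\frac{d\mu}{d\omega}(\chi,t)\ll\frac1{qN^{1+2\sigma}}\sum_{r\bmod q}|\widetilde w(r,s)|^2\ll_g\frac{T^2}{1+t^2},
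\end{equation}
the last bound coming from integration by parts.

Consider the law of $a_0r/q+\beta x$ modulo $1$, for $(r,x)$ uniform in $\Z/q\Z\times(0,N]$. Its $\ell$th Fourier coefficient, $\ell\ne0$, vanishes unless $q\mid\ell$, and is then $\ll1/T\le|\ell|/R$. So this law tends weakly to Lebesgue measure. Since $\sigma\to0$ and $|g|^2$ is Riemann integrable, the first bound in \eqref{eq:meanmu} and Plancherel's theorem give
\begin{equation}\label{eq:mass}
\E\mu(\Omega)\ll\|g\|_2^2+o(1).
\end{equation}

We claim that for every $\CF_z$-measurable measure $\mu''\le\mu$,
\begin{equation}\label{eq:piece}
\Big\|\int\CE_K\,d\mu''\Big\|_{\alpha/2}\ll\kappa\big(\E\mu''(\Omega)+o(1)\big).
\end{equation}
The left side is at most $\E\mu''(\Omega)$, because $\E\CE_K=1$. By Lemma \ref{lem:low}, applied conditionally on $\CF_z$, and Jensen's inequality, it is also
\[
\ll\frac1{\sqrt\lambda}\,\E\int\log\big(q(2+|t|)\log z\big)d\mu''\ll\frac{\log R}{\sqrt\lambda}\big(\E\mu''(\Omega)+O_g(1/R)\big),
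\]
where we used \eqref{eq:meanmu} for $|t|>R^3$. This proves \eqref{eq:piece}. Part (1) follows from \eqref{eq:planch}, \eqref{eq:mass} and \eqref{eq:piece}.

From now on we assume the hypotheses of part (2). We let $L$ be the degree of $g$, and implied constants may depend on $g$.

\smallskip
\textbf{Step 2: the mass of $\mu$ tends to $V_g$.}
We have $\mu(\Omega)=J_z(\sigma)/(N\Pi_z(\sigma))$. Here $\sigma$ may be replaced by $0$, since $\Pi_z(\sigma)\sim\Pi_z(0)$ and
\[
\E|J_z(0)-J_z(\sigma)|\ll\sum_{P^+(m)\le z}\int_0^{N/m}\sigma\log\frac Nx\,dx\ll(\sigma\log z)N\Pi_z(0).
\]
Expand the square in $J_z(0)$ with variables $da$ and $db$, where $(a,b)=1$, and replace $x$ by $x/d$. By \eqref{eq:unif} with $\sigma=0$, and in the notation \eqref{eq:hH},
\[
\frac{J_z(0)}{N\Pi_z(0)}=\sum_{0<|\ell|,|\ell'|\le L}\hat g(\ell)\overline{\hat g(\ell')}\sum_{\substack{(a,b)=1\\P^+(ab)\le z}}f(a)\overline{f(b)}\,\one_{q\mid h}\int_0^{1/H}e(hN\beta v)\,dv.
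\]
Once $z\ge L$, the terms with $h=0$ add up to $V_g$. For $0<|h|\le2LH$ the integral is $\ll\min(1/H,1/(|h|T))$. As on the minor arcs, orthonormality shows that the sum of these terms has mean square
\[
\ll\sum_{P^+(H)\le z}\ \sum_{i\ge1}\min\Big(\frac1H,\frac1{iR}\Big)^2\ll\sum_{P^+(H)\le z}\frac1{HR}\ll\frac{\log z}R=o(1).
\]
Thus $\mu(\Omega)\to V_g$ in probability.

\smallskip
\textbf{Step 3: most of $\mu$ is diffuse.}
For $0<|\ell|\le L$ let $\mathcal I_\ell(t)=\int_0^Ne(\ell\beta x)x^{s-1}dx$. We have
\begin{equation}\label{eq:osc}
\mathcal I_\ell(t)\ll\frac{N^{1/2+\sigma}}{\sqrt T}\quad(t\in\R),\qquad \mathcal I_\ell(t)\ll\frac{N^{1/2+\sigma}}{|t|}\quad(|t|\ge4\pi LT).
\end{equation}
To see this, split into dyadic ranges $x\asymp X$. The derivative of the phase is $2\pi\ell\beta+t/x$, so the first derivative test gives the second bound. For the first bound, the ranges with $X|\beta|\le1$ are estimated trivially. Among the others, the $O(1)$ ranges with $|t|\asymp X|\beta|$ contribute $O(N^\sigma|\beta|^{-1/2})$ by the second derivative test. Each remaining range contributes $O(N^\sigma X^{-1/2}|\beta|^{-1})$ by the first derivative test. The total is $\ll N^\sigma\min(N,1/|\beta|)^{1/2}$, as required.

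By \eqref{eq:osc} and the first bound in \eqref{eq:meanmu}, the expected $\mu$-mass of the set $|t|>TR^\eta=R^{1+\eta}/q$ is $O(R^{-\eta})$.

To control the density, separate the primes dividing $q$. This gives $\widehat B_z(\omega)=F(\omega)G(\omega)$, where
\begin{align*}
F(\omega)&=\prod_{p\le z,\ p\nmid q}(1-f(p)\chi(p)p^{-s})^{-1},\\
G(\omega)&=\sum_{d\mid q^\infty}\frac{f(d)}{d^s}\sum_\ell\hat g(\ell)\,\mathcal I_\ell(t)\,\frac1{\varphi(q)}\sum_{r\bmod q}\overline{\chi(r)}e\Big(\frac{\ell a_0dr}q\Big).
\end{align*}
These two factors are independent. For any integer $h$ we have $|\sum_r\overline{\chi(r)}e(hr/q)|^2\le q\,(h,q)$. Indeed, these squares add up to $q\varphi(q)$ over $h\bmod q$, and the value at $h$ is repeated at least $\varphi(q/(h,q))\ge\varphi(q)/(h,q)$ times. Also $\sum_{d\mid q^\infty}((d,q)/d)^{1/2}\le\tau(q)^3$. With \eqref{eq:osc}, this shows that
\[
\frac{|G(\omega)|^2}{2\pi N^{1+2\sigma}}\ll\frac{\tau(q)^6q}{\varphi(q)^2T},
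\]
so the left side is at most $R^{-1+\eta}$ for large $N$. Hence the density of $\mu$ can exceed $R^{-1+4\eta}$ only where $D:=|F|^2/\Pi_z(\sigma)$ exceeds $R^{3\eta}$. Now $\E D\ge\varphi(q)/q\gg1/\log R$, and
\[
\E D^2\le\Pi_z(\sigma)^{-2}\sum_{P^+(m)\le z}\frac{\tau(m)^2}m\ll(\log z)^2\ll R^{2\eta}.
\]
Therefore $\E[D\one_{D>R^{3\eta}}]\ll R^{-\eta}(\log R)\,\E D$. By independence and \eqref{eq:mass}, the set where the density exceeds $R^{-1+4\eta}$ has expected $\mu$-mass $o(1)$.

\smallskip
\textbf{Step 4: conclusion.}
Write $\mu=\mu'+\mu''$, where $\mu''$ is the restriction of $\mu$ to the union of the two exceptional sets in Step 3. By \eqref{eq:piece}, $\kappa^{-1}\int\CE_K\,d\mu''\to0$ in probability. By Step 2, $\mu'(\Omega)$ tends in probability to the bounded variable $V_g$. So with probability $1-o(1)$, Proposition \ref{prop:LLN} applies to $\mu'$ conditionally on $\CF_z$.

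Since $\log R\le50\lambda$ and $\log y\gg\CL$, we have $K=(1+O(\eta))\lambda$, and so $\kappa'=(1+O(\eta))\kappa$. Thus, by \eqref{eq:planch},
\[
\frac{J_y(\sigma)}{\kappa N\Pi_y(\sigma)}=V_g+O(\sqrt\eta)
\]
with probability $1-O(\sqrt\eta)-o(1)$. The left side does not depend on $\eta$, which may be taken arbitrarily small.
\end{proof}

\subsection{Completion of the Proofs}

\begin{proof}[Proof of Proposition \ref{prop:upper} on the major arcs]
We use the inequality $\|X\|_\alpha^2\le\|\E[|X|^2\mid\CF_y]\|_{\alpha/2}$, as in \cite{harper20}. Let $v\in\{1,u\}$. Sort the $n\le N$ with $P^+(n)\le N^{1/v}$ into the classes
\[
\CA_i=\{n\le N:y<P^+(n)\le y^2\},\qquad y=N^{1/(2^iv)},
\]
for the $O(\lambda)$ values $i\ge1$ with $y\ge\exp(\sqrt\CL)$. By \eqref{eq:smooth}, only $O(N/\CL)$ integers remain, and they contribute $o(\sqrt{\kappa N})$ in $L^2$.

Let $k\le N$ run over the integers, including $1$, composed of primes in $(y,y^2]$. Then $\sum_kk^{-1+1/\log y}\ll1$. By orthogonality and Lemma \ref{lem:disc},
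\[
\E\big[|M_g(\CA_i)|^2\mid\CF_y\big]\le\sum_k\sum_{y<p\le y^2}|B_y(kp,kp)|^2\le\sum_k\frac1{k\log y}\int_0^{ky^2}b_y(x)\,dx+\mathcal R,
\]
where $\E|\mathcal R|\ll_gN/\CL$. The integral is at most $(ky^2/N)^{1/\log y}J_y(-1/(2\log y))$. So Proposition \ref{prop:J}(1) gives
\[
\|M_g(\CA_i)\|_\alpha^2\ll\exp(-2^iv)(\|g\|_2^2+o(1))\kappa N+O_g(N/\CL).
\]
Take square roots and sum over $i$. For $v=1$ we obtain the first bound of the proposition. For $v=u$ we obtain $\|M_g(\CB_1)\|_\alpha\ll_g(e^{-u}+o(1))\sqrt{\kappa N}$.

For $\CB_2$, put $y=N^{1/u}$, and now let $k\le N$ run over the integers free of primes up to $y$. Then $\sum_k1/k\ll u$. Whether $n\le N$ lies in $\CB_2$ depends only on its prime factors above $y$, so
\[
\E\big[|M_g(\CB_2)|^2\mid\CF_y\big]\le\sum_k\sum_j\sum_{p',p\in I_j}|B_y(kp'p,kp'p)|^2.
\]
Apply Lemma \ref{lem:disc} to the sum over $p$ and change variables. Up to an error of mean $O_{g,u}(N/\CL)$, the right side is at most
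\[
\frac1{\log y}\int_0^Nb_y(x)\sum_k\frac1k\sum_{\substack{p'>y\\|\log(x/(kp'^2))|\le\CL/u^3}}\frac1{p'}\,dx\ll\frac{J_y(0)}{u\log y},
\]
because the sum over $p'$ is $O(u^{-2})$ for large $N$. Proposition \ref{prop:J}(1) now gives $\|M_g(\CB_2)\|_\alpha\ll_g(u^{-1/2}+o(1))\sqrt{\kappa N}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:var} on the major arcs]
We localize by polynomial approximation, as in \cite{GW}. Put $y=y_j$. Let $\nu_N$ and $\nu_N^0$ be the images of the measures
\[
\frac{b_y(x)\,dx}{\kappa N\CL}\qquad\text{and}\qquad\frac{\Psi(N/x,y)\,dx}{N\CL}
\]
under the map $x\mapsto v=(x/N)^{1/\CL}$ from $(0,N]$ to $(0,1]$. For a fixed integer $i\ge0$ and $\sigma=i/(2\CL)$, their $i$th moments are $J_y(\sigma)/(\kappa N\CL)$ and $\Pi_y(\sigma)/((1+2\sigma)\CL)$. By Proposition \ref{prop:J}(2),
\begin{equation}\label{eq:test}
\int\phi\,d\nu_N-V_g\int\phi\,d\nu_N^0\to0\quad\text{in probability}
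\end{equation}
for every polynomial $\phi$. The total masses are bounded in probability, so \eqref{eq:test} extends to continuous $\phi$ on $[0,1]$.

Since $\nu_N^0$ has density at most $1/v$, continuous majorants and minorants extend \eqref{eq:test} to
\[
\phi(v)=\frac{\one_{j/u^3<1+\log v\le(j+1)/u^3}}{1+\log v}.
\]
As $1+\log v=(\log x)/\CL$, Lemma \ref{lem:count} gives
\[
\frac1{\kappa N}\int_{I_j}b_y(x)\frac{dx}{\log x}\to d_jV_g\quad\text{in probability}.
\]
Finally $U_j=\sum_{p\in I_j}|B_y(p,p)|^2$, so Lemma \ref{lem:disc} with $k=1$ completes the proof.
\end{proof}

This completes the proof of Theorem \ref{thm:A}.

\section{Proof of the Criterion for a Central Limit Theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Lemma \ref{lem:V}, $V_g$ is positive and bounded, and it is constant exactly when \eqref{eq:orth} holds. Since $\E|\sqrt{V_g}Z|^4=2\E V_g^2$ and $\E|\sqrt{V_g}Z|^2=\E V_g$, the variable $\sqrt{V_g}Z$ is Gaussian exactly in this case.

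If \eqref{eq:orth} holds, take $c_N=\sqrt{\kappa NV_g}$ in Theorem \ref{thm:A}. Conversely, suppose that $M_g(N)/c_N\to\CN(0,1)$. Along a subsequence, $\sqrt{\kappa N}/c_N$ tends to some $c\in[0,\infty]$. Theorem \ref{thm:A} forces $0<c<\infty$ and $c\sqrt{V_g}Z\sim\CN(0,1)$. This proves (1).

By equidistribution, $\E|M_g(N)|^2\sim N\|g\|_2^2$. So along any sequence on which $\kappa\to c$, we have $S_g(N)\to\sqrt{cV_g}Z/\|g\|_2$ in distribution. Distinct $c$ give distinct laws, so $S_g(N)$ converges if and only if $\kappa$ does. If $q_k$ is the denominator of a convergent of $\theta$, then $\|q\theta\|>1/(2q_k)$ for $1\le q<q_k$. Hence $R(\theta,q_k^2)\ge q_k/2$ and $\limsup\kappa=1$. It remains to show that \eqref{eq:dioph} is equivalent to $\kappa\to1$, that is, to $\log R/\sqrt\lambda\to\infty$.

Assume \eqref{eq:dioph}, and let $q$ attain the minimum in \eqref{eq:kappa}. Dirichlet's theorem gives $R\le2\sqrt N$, so $\|q\theta\|\le2/\sqrt N$ and $q\to\infty$. Therefore
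\[
\lambda\le\log\log(1/\|q\theta\|)+O(1)=o((\log q)^2)=o((\log R)^2).
\]
If \eqref{eq:dioph} fails, then $\log\log(1/\|q\theta\|)\gg(\log q)^2$ for infinitely many $q$. For $N=\lfloor1/\|q\theta\|\rfloor$ we have $R\le q+1$, and so $\log R\ll\sqrt\lambda$. This proves (2), and the final assertion follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jump}]
By Theorem \ref{thm:B}, it suffices to show that \eqref{eq:orth} forces the measure $\nu=dg$ on $\R/\Z$ to have no atoms. The vectors $\mathbf v_a=(\hat\nu(ra)/r)_{r\ne0}$ lie in a compact subset of $\ell^2$. By \eqref{eq:C} and \eqref{eq:orth}, for coprime $a\ne b$,
\[
\langle\mathbf v_b,\mathbf v_a\rangle=4\pi^2ab\,C_g(a,b)=0.
\]
Any sequence of integers $a>1$ with $P^-(a)\to\infty$ has a pairwise coprime subsequence along which $\mathbf v_a$ converges. The limit is orthogonal to itself. Hence $\mathbf v_a\to0$ as $P^-(a)\to\infty$.

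Fix $x$ and $r\ne0$. The mean value of $e(rax)\hat\nu(ra)=\int e(ra(x-t))\,d\nu(t)$ over the progression $a\equiv1\pmod{m!}$ is
\[
\int\one_{rm!(x-t)\in\Z}\,e(r(x-t))\,d\nu(t).
\]
Letting $m\to\infty$ gives $\int_{x+\Q}e(-rt)\,d\nu(t)=0$ for all $r\ne0$. So the restriction of $\nu$ to the countable set $x+\Q$ is a multiple of Lebesgue measure, and must vanish.
\end{proof}

We end by determining when the hypothesis of bounded variation can be relaxed to Riemann integrability.

\begin{prop}\label{prop:reg}
Let $\theta$ be irrational. If $\liminf\kappa>0$, then the stable convergence in Theorem \ref{thm:A} holds for every Riemann integrable $g$, with $V_g$ defined as the $L^1$ limit of $V_{Q_L}$. If $\liminf\kappa=0$, then there is a continuous $g$ for which the sequence $M_g(N)/\sqrt{\kappa N}$ is not tight.
\end{prop}

\begin{proof}
On trigonometric polynomials, $h\mapsto\sqrt{V_h}$ is a seminorm with $\E V_h\le\|h\|_2^2$. So $\sqrt{V_{Q_L}}$ converges in $L^2$. For Riemann integrable $h$ we have $\E|M_h(N)|^2=(\|h\|_2^2+o(1))N$. When $\kappa\gg1$, this replaces Proposition \ref{prop:upper} in the passage from $Q_L$ to $g$, and the first assertion follows.

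For the second, suppose that the sequence is tight for every continuous $g$. The maps $g\mapsto M_g(N)/\sqrt{\kappa N}$ are linear and continuous from $C(\R/\Z)$ to the space of random variables with convergence in probability. By the Banach--Steinhaus theorem they are equicontinuous, so tightness is uniform over $\|g\|_\infty\le1$. For each $N$, choose an integer $\ell$ with $\|\ell\theta-\sqrt2\|\le N^{-2}$ and take $g(t)=e(\ell t)$. Then $M_g(N)=\sum_{n\le N}f(n)e(\sqrt2n)+O(1)$, so $M_g(N)/\sqrt N\to\CN(0,1)$ by Theorem \ref{thm:A}. This contradicts uniform tightness if $\liminf\kappa=0$.
\end{proof}

\end{document}
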